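\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The least totient of almost every residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(q,a)$ be the least $n$ with $\phi(n)\equiv a\pmod q$, where
$\phi$ is Euler's function. Garaev proved that
$N(q,a)\ll q^{2+\varepsilon}$ for prime $q$. We find the exact order
of $N(q,a)$ for almost all $a$: it is that of the $q$-th totient. This
follows from a necessary and sufficient condition for the totients up
to $x$ to be equidistributed modulo a given integer $q$. The results
are unconditional, and there is no exceptional set of moduli.
\end{abstract}

\section{Introduction}

Let $q\ge1$ and $a$ be integers. We write $N(q,a)$ for the least
$n\ge1$ with $\phi(n)\equiv a\pmod q$, and $N(q,a)=\infty$ if there is
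no such $n$. The values of $\phi$ are called totients.

Friedlander and Shparlinski~\cite{FSh} studied $N(q,a)$ as an analogue
of the least prime in a progression, and proved that
$N(q,a)\ll q^{5/2+\varepsilon}$ for prime $q$. Garaev~\cite{G} lowered
the exponent to $2+\varepsilon$. For $(a,q)=1$ his bound was extended
to moduli without small prime factors by Cilleruelo and
Garaev~\cite{CG}, and to all odd moduli by Jha~\cite{Jha}. Ascott and
Ter\"av\"ainen~\cite{AT} proved a counterpart for short intervals. For
unrestricted classes there is no polynomial bound, by Friedlander and
Luca~\cite{FL}. These results leave open the true size of $N(q,a)$. We
determine it for almost all $a$.

Let $v_1<v_2<\dots$ be the totients, let $V(x)$ count those up to $x$,
and let $\log_k$ be the $k$-fold logarithm. Ford~\cite[Theorem~1]{F}
proved that $V(x)\asymp xZ(x)/\log x$, where
$$
Z(x)=\exp\bigl(C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\bigr),
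$$
with $C=0.8178\ldots$ and $D=2.1769\ldots$\,. Thus
$$
v_q\asymp \frac{q\log q}{Z(q)}.
$$
Well below $v_q$ there are too few totients to occupy a positive
proportion of the classes modulo $q$. We show that this is the only
obstruction. Put $\beta(q)=\sum_{p\mid q}1/p$.

\begin{theorem}\label{thm:1}
Let $q\to\infty$ through the primes or, more generally, through
integers with $\beta(q)\log_3q\to0$. Let $h=h(q)\to\infty$ arbitrarily
slowly. Then for all but $o(q)$ classes $a\pmod q$,
$$
h^{-1}\,\frac{q\log q}{Z(q)}\le N(q,a)\le h\,\frac{q\log q}{Z(q)}.
$$
\end{theorem}

In particular, in almost every class the first totient comes long
before the first prime. For comparison, Tur\'an's bound
$\phi(q)(\log q)^{2+\varepsilon}$ for the least prime in almost all
reduced classes~\cite{T} assumes the Generalized Riemann Hypothesis,
and it exceeds the counting bound by more than a logarithm.

\bigskip

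Theorem~\ref{thm:1} comes from a statement about the set of all
totients. Let $V(y;q,a)$ be the number of totients $v\le y$ with
$v\equiv a\pmod q$.

\begin{theorem}\label{thm:2}
Let $x\to\infty$ and let $q=q(x)$ be any positive integer. Then
\begin{equation}\label{eq:equi}
\max_{y\le x}\ \sum_{a=1}^{q}\Bigl|V(y;q,a)-\frac{V(y)}q\Bigr|=o(V(x))
\end{equation}
if and only if
\begin{equation}\label{eq:cond}
q=o(V(x))\qquad\text{and}\qquad \beta(q)\log_3x=o(1).
\end{equation}
\end{theorem}

So, for large prime $q$, almost every class receives its share of the
totients as soon as that share tends to infinity, however slowly.

\bigskip

In~\cite{FSh,G} the congruence is solved with $n$ having a bounded
number of prime factors. Such $n$ give only $o(V(x))$ totients up to
$x$, so they cannot give Theorem~\ref{thm:1}. By Ford's work, a
preimage of a typical totient has about $2C\log_3x$ prime factors.
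Their sizes climb from $O(1)$ to $x^{1-o(1)}$, and $\log_2p$ is
multiplied by about $1.84$ at each step. The main point of this paper
is that these primes supply the chain of scales needed in the method
of Matom\"aki and Radziwi\l\l~\cite{MR}. That method was carried over
to progressions, for bounded multiplicative functions, by Klurman,
Mangerel and Ter\"av\"ainen~\cite{KMT}. The few characters that
survive the chain are treated, as in~\cite{G}, by combining a large
value estimate with a bound for character sums over shifted primes.

The totients have density zero and their indicator function is not
multiplicative, and at the bottom of the chain we can lose only a
constant factor. We therefore approximate the set of totients by a
family of products (Lemma~\ref{lem:model}), and we count congruent
pairs of products to within such a factor (Lemma~\ref{lem:cong}).
Section~\ref{sec:str} and Lemma~\ref{lem:eq} adapt the methods of
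Maier and Pomerance~\cite{MP} and Ford~\cite{F}. An asymptotic formula
for $V(x)$ has been announced in~\cite{O}; we do not use it.

Throughout, $x$ is large, $V=V(x)$, $Z=Z(x)$ and $X=\log_2x$. The
letters $p,\lambda$ denote primes. Prime factors are counted with
multiplicity, $\Omega(n)$ is their number, and $\tau_l$ is the
$l$-fold divisor function.

\section{Shifted primes and character sums}

Let $\Omega_t(n)$ count the prime factors of $n$ up to $\exp\exp t$.
Call $p$ \emph{normal} if
$$
|\Omega_t(p-1)-\min(t,\log_2p)|\le(\log_2p)^{2/3}
\qquad\text{for all }t\ge0.
$$
By~\cite[Lemma~2.6]{F}, for all but
$O(\pi(y)(\log_2y)^5(\log S)^{-1/6})$ primes $p\le y$ the following
holds. The number $p-1$ has at most $2\log_2S$ prime factors up to
$S$, and for $S\le U<T\le p-1$ the number of its prime factors in
$(U,T]$ is within $(\log_2S\log_2T)^{1/2}$ of $\log_2T-\log_2U$.
Taking $\log_2S=(\log_2y)^{0.3}$, we get
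\begin{equation}\label{eq:abn}
\#\{p\le y:\ p\text{ not normal}\}\ll\pi(y)\exp(-(\log_2y)^{1/4}).
\end{equation}
Let $\mathcal P_k$ be the set of primes with $\lceil\log_2p\rceil=k$.
Then
\begin{equation}\label{eq:box}
\sum_{p\in\mathcal P_k}\frac1{p-1}=1+O(e^{-k}),\qquad
\sum_{\substack{p\in\mathcal P_k\\ p\text{ not normal}}}\frac1{p-1}
\ll\exp(-k^{1/4}).
\end{equation}

We use the upper bound sieve~\cite[Theorem~2.2]{HR} several times. If
$A\ne A'$ are positive integers and $2\le y\le z$, then the number of
$n\le z$ with no prime factor up to $y$, and with $An+1$ and $A'n+1$
prime, is
\begin{equation}\label{eq:s1}
\ll\frac{z\,(\log_2 10AA')^2}{\log y\,\log^2z}.
\end{equation}
The sieve and partial summation also give
\begin{equation}\label{eq:s2}
\sum_{\substack{\lambda>z\\ A\lambda+1\text{ prime}}}\frac1\lambda
\ll\frac{\log_210A}{\log z},\qquad
\sum_{\substack{\lambda>z\\ A\lambda+1,\ A'\lambda+1\text{ prime}}}
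\frac1\lambda\ll\frac{(\log_210AA')^2}{\log^2z}.
\end{equation}

There is an absolute $\delta\in(0,1/10]$ such that, for every
primitive character $\chi$ of conductor $f>1$,
\begin{equation}\label{eq:char}
\sum_{p\le y}\chi(p-1)\ll y(\log y)^5f^{-\delta}\qquad(y\ge f^{9/10}).
\end{equation}
For $y\le f^{3/2}$ this follows from the bound
$(y^{7/8}f^{1/9}+y^{33/32}f^{-1/18})f^{o(1)}$ of Friedlander, Gong and
Shparlinski~\cite{FGS}, valid for $y\le f^{16/9}$. For larger $y$ it
follows from Rakhmonov's bound~\cite[Theorem~1]{R}, which is
$$
\ll y(\log y)^5\tau_2(f)\bigl((1/f+f/y)^{1/2}+y^{-1/6}\bigr).
$$
For prime $f$, estimates of this kind go back to Vinogradov and
Karatsuba~\cite{K}.

Our large value estimate is the Hal\'asz--Montgomery inequality with a
sieve weight. This device is well known; compare~\cite{KMT,MR}.

\begin{lemma}\label{lem:HM}
Let $q\le x$, $q\le2\phi(q)$ and $x^{9/10}\le y\le2x$. Let
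$\mathcal W$ be a set of at most $x^{1/10}$ primitive characters with
conductors dividing $q$, and let $\mathcal B$ be a set of primes in
$(x^{1/2},y]$. Then
$$
\sum_{\chi\in\mathcal W}\Bigl|\sum_{p\in\mathcal B}\chi(p-1)\Bigr|^2
\ll\frac{|\mathcal B|\,y}{\log x}.
$$
\end{lemma}

\begin{proof}
Let $\nu(n)=(\sum_{d\mid n}\xi_d)^2$, where $\xi_d$ are Selberg's
weights on $d\le x^{1/20}$, $(d,q)=1$. Then $|\xi_d|\le1$, $\nu=1$ on
$\mathcal B$, and $\sum_{n\le y}\nu(n)\ll y/\log x$. By the
Hal\'asz--Montgomery inequality~\cite[Chapter~1]{M} for the inner
product with weight $\nu$, our sum is at most
$$
|\mathcal B|\max_{\chi\in\mathcal W}\sum_{\chi'\in\mathcal W}
\Bigl|\sum_{n\le y}\nu(n)\,\chi\overline{\chi'}(n-1)\Bigr|.
$$
The term $\chi'=\chi$ is $O(y/\log x)$. Each other term is
$O(x^{1/10}q^{1/2}\log x)$, by expanding $\nu$ and applying the
P\'olya--Vinogradov inequality.
\end{proof}

\section{The structure of a typical totient}\label{sec:str}

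Following~\cite{F}, put
$$
a_j=(j+1)\log(j+1)-j\log j-1>0,\qquad \Phi(z)=\sum_{j\ge1}a_jz^j,
$$
and let $\rho=0.5425\ldots$ satisfy $\Phi(\rho)=1$. Then
$C=1/(2|\log\rho|)$ and $D=2C(1+\log\Phi'(\rho)-\log2C)-3/2$. Let
$L=\lfloor2C(\log_3x-\log_4x)\rfloor$, so that $\rho^{-L}\asymp X/L$.
For $m\le L$ put
$$
b_m=\frac mL\,\rho^{L-m}X,\qquad E_m=b_m^{3/4},\qquad
U_m=\exp\exp(1.3\,b_m).
$$
The indices $m$ and $M$ will always exceed a suitable absolute
constant. Then
$$
b_m\asymp m\rho^{-m},\qquad \tfrac12\le b_{m-1}/b_m\le\rho,\qquad
U_{m-1}\bigl(\exp\exp(1.2\,b_m)\bigr)^2\le U_m.
$$
Note that $1.3\rho<0.71$, so that $U_{L-1}=x^{o(1)}$. For fixed $m$,
the number $U_m$ is bounded as $x\to\infty$.

An \emph{$M$-type} is an integer vector $(k_{M+1},\dots,k_L)$ with
$k_L=\lceil X\rceil$ and $0.8\,b_m\le k_m\le1.2\,b_m$ for all $m$. To
it we attach the numbers
$$
s_m=k_m-\sum_{M<i<m}a_{m-i}k_i\qquad(M<m\le L).
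$$
Deleting initial entries of a type can only increase the remaining
$s_m$.

\begin{lemma}\label{lem:vol}
There are $O(Z)$ $M$-types with $s_m\ge-E_m$ for all $m$. For a given
$t$, only $O(\rho^{t/5}Z)$ of them have $s_t<E_t$. The implied
constants are absolute.
\end{lemma}

\begin{proof}
Write $1/(1-\Phi(z))=\sum g_nz^n$, so that
$k_L=\sum_mg_{L-m}s_m$. The only zero of $1-\Phi$ in $|z|\le\rho$ is
the simple zero $\rho$. Hence
$g_n=\rho^{-n-1}\Phi'(\rho)^{-1}(1+O(c^n))$ for some $c<1$. Put
$Z_n=X^n/(n!\,g_1\cdots g_n)$. Stirling's formula gives $Z_L\asymp Z$,
as in~\cite[Corollary~3.5]{F}. Since
$Z_{n-1}/Z_n=ng_n/X\ll\rho^{L-n}$, we have $Z_n\ll Z$ for all
$n\le L$.

Let $n=L-M-1$, and attach to each type the cube
$(k_{M+1},\dots,k_{L-1})+[0,1)^n$. On a cube, $s_m$ varies by
$O(m\log m)$, which is less than $E_m$. So on our cubes the numbers
$\sigma_m=g_{L-m}(s_m+2E_m)$ are nonnegative. As
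$g_{L-m}E_m\ll\rho^{m/5}X/L$, their sum is a constant
$X'=X(1+O(1/L))$. The map from $(k_m)_{m<L}$ to $(s_m)_{m<L}$ has
determinant $1$. The cubes therefore lie in a simplex of volume
$(X'/X)^nZ_n\ll Z$. The cubes of the types with $s_t<E_t$ lie in the
part where $\sigma_t\le4g_{L-t}E_t$, whose relative volume is at most
$4ng_{L-t}E_t/X'\ll\rho^{t/5}$.
\end{proof}

Primes $p_{M+1},\dots,p_L$ \emph{have type} $(k_m)$ if
$p_m\in\mathcal P_{k_m}$ for $m<L$ and $x^{1/2}<p_L\le x+1$. They form
an \emph{$M$-head} if, in addition, they are normal and $s_m\ge E_m$
for all $M<m\le L$. Deleting initial entries of a head leaves a head.
By Lemma~\ref{lem:vol} and~\eqref{eq:box},
\begin{equation}\label{eq:mass}
\sum\frac1{(p_{M+1}-1)\cdots(p_{L-1}-1)}\ll Z,
\end{equation}
where the sum is over the tuples that can be completed to an $M$-head.

\begin{lemma}\label{lem:str}
Let $\eta>0$. If $M$ is large in terms of $\eta$, and $x$ is large in
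terms of $M$, then all but $\eta V$ totients up to $x$ have the form
$\phi(wp_{M+1}\cdots p_L)$, where $w\le U_M$ and
$(p_{M+1},\dots,p_L)$ is an $M$-head.
\end{lemma}

\begin{proof}
Choose a preimage $n$ of each totient $v\le x$, and list its prime
factors as $p_L\ge p_{L-1}\ge\dots$\,. By~\cite[Theorem~10]{F} with
$\varepsilon=1/10$, for each $m<L$ the inequality
$|\log_2p_m-b_m|<b_m/10$ holds for all but $O(Ve^{-m/400})$ totients.
So for a suitable $M_0$, after discarding $\eta V/4$ totients, we may
assume it for all $M_0\le m<L$. Write $n=wp_{M_0+1}\cdots p_L$.

Implied constants may now depend on $M_0$. The prime factors of $w$
are at most $U_{M_0}$, so $\sum1/\phi(w)\ll1$. Only
$O(x(\log x)^{-3/2})$ integers up to $x$ have a divisor above
$\log^3x$ composed of such primes. We may therefore assume that
$\phi(w)\le\log^3x$, and also that $v>x^{2/3}$. Then the primes $p_m$
have an $M_0$-type, and $v=d(p_L-1)$ with $d=x^{o(1)}$. For given $d$
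there are $O(x/(d\log x))$ choices of $p_L$.

Call an index $t>2M_0$ \emph{bad} if $s_t<-E_t$, or if some $p_i$ with
$t/2<i\le t$ is not normal. Consider the totients whose largest bad
index is $t$. By Lemma~\ref{lem:vol}, applied to the entries beyond
$t$, they have at most $Z\exp(O(t^2))$ types. We claim that each type
accounts for $O(e^{-t^3}x/\log x)$ of them. If one of these $p_i$ is
not normal, this follows from~\eqref{eq:abn} and~\eqref{eq:box},
because $k_i\gg\rho^{-t/2}$.

Suppose then that they are normal and that $s_t<-E_t$. Let $j$ be the
number of integers in $(t/2,t]$, and put
$$
\kappa_l=k_{t+1-l}\quad(l\le j),\qquad
\Delta_l=\kappa_l-\kappa_{l+1},\qquad
z=\phi(w)\prod_{M_0<i\le t}(p_i-1).
$$
Write $z=z_1\cdots z_j$, where for $l<j$ the factor $z_l$ consists of
the primes with $\kappa_{l+1}<\log_2p\le\kappa_l$. Normality gives
$\Omega(z_l)\ge l\Delta_l-O(tb_t^{2/3})$. The sum of
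$l^{\Omega(n)}/n$ over all $n$ composed of these primes is
$\exp(l\Delta_l+O(l))$. Also $\sum1/z_j\ll e^{\kappa_j}$ and
$\kappa_j\ll b_t^{2/3}$. Summing over the \emph{distinct} values of
$z$, we get
$$
\sum\frac1z\le\exp\Bigl(\sum_{l<j}(l-l\log l)\Delta_l
+O(t^3b_t^{2/3})\Bigr)=\exp\bigl(s_t+O(t^3b_t^{2/3})\bigr)\ll e^{-t^3}.
$$
The equality is summation by parts. This proves the claim if $t<L$. If
$t=L$, then $v=z$, and $z'=z/z_1=x^{o(1)}$ since $p_L$ is normal. By
the sieve there are
$\ll xe^{-\kappa_2}/z'\ll xe^{\Delta_1}/(z'\log x)$ choices of $z_1$,
and the same computation proves the claim.

Thus, for a suitable $M_1$, at most $\eta V/4$ totients have a bad
index above $M_1$. Discard them, and absorb the primes $p_m$ with
$m\le M_1$ into $w$. The series $\sum1/\phi(w)$ still converges. By
Lemma~\ref{lem:vol} for $M_1$-types, only $O_{M_1}(\rho^{M/5}V)$ of
the remaining totients have $s_t<E_t$ for some $t>M$. The proportion
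with $w>M$ also tends to $0$ as $M\to\infty$. For all the others,
absorbing the primes $p_m$ with $m\le M$ into $w$ gives the required
form.
\end{proof}

\section{Equations and congruences with shifted primes}

An \emph{$m$-product} is a tuple $(u,p_{m+1},\dots,p_L)$ made of a
positive integer $u\le U_m$ and an $m$-head. Its \emph{value} is
$u(p_{m+1}-1)\cdots(p_L-1)$. In the next two lemmas $m<L$,
$x/U_m\le y\le xU_m$, and the implied constants are absolute.

\begin{lemma}\label{lem:eq}
The number of pairs of $m$-products with the same value, not exceeding
$y$, is $\ll\exp(b_m^2)\,yV/x$. The number of such pairs whose heads
differ at some index above $2m$ is $\ll e^{-m}yV/x$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mass} there are $\ll(\log U_m)yV/x$ pairs with equal
heads. We show that the number of pairs for which $t$ is the largest
index with $p_t\ne p_t'$ is
\begin{equation}\label{eq:t}
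\ll\frac{yV}x\exp\bigl(O(t^2b_m)-E_t/2\bigr).
\end{equation}
Both assertions follow on summing over $t$, because the exponent is at
most $-E_t/4$ when $t>2m$.

Let $t=i_1>\dots>i_j$ be the indices at which the heads differ. Fix
these indices and the types $(k_i)$, $(k'_i)$. The types agree beyond
$t$, so by Lemma~\ref{lem:vol} there are at most $Z\exp(O(t^2))$
choices. Put $\pi_l=p_{i_l}$, $\pi'_l=p'_{i_l}$ and $R=tb_t^{2/3}$.
After cancelling the common primes we have
\begin{equation}\label{eq:z}
z=u(\pi_1-1)\cdots(\pi_j-1)=u'(\pi'_1-1)\cdots(\pi'_j-1).
\end{equation}
Counting the prime factors of $z$ above $U_{i_l-1}$ in two ways gives
$\sum_{n\le l}(k_{i_n}-k'_{i_n})\ll R$ for each $l$. Hence
$$
\kappa_l:=\max(k_{i_l},k'_{i_l})=k_{i_l}+O(R)=k'_{i_l}+O(R).
$$
Put $\kappa_{j+1}=1.3\,b_m$ and $\Delta_l=\kappa_l-\kappa_{l+1}$.
Write $z=z_1\cdots z_{j+1}$, where for $l\le j$ the factor $z_l$
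consists of the primes with $\kappa_{l+1}<\log_2p\le\kappa_l$. These
primes can divide only the first $l$ shifted primes on either side
of~\eqref{eq:z}. So a solution is determined by the numbers $z_l$ and
two ordered factorizations of each $z_l$ into $l$ factors. We sum
$1/z$ over the solutions, choosing these data in the order
$l=j+1,j,\dots,1$.

The stage $l=j+1$ contributes at most
$$
\sum\frac{\tau_{j+1}(z_{j+1})^2}{z_{j+1}}
\le\prod_{p\le U_m}\Bigl(1-\frac1p\Bigr)^{-(j+1)^2}=\exp(O(t^2b_m)).
$$
We claim that, whatever the earlier choices, a stage $l\le j$
contributes at most
\begin{equation}\label{eq:stage}
\exp\bigl((l\log l+l)\Delta_l-2\kappa_l+O(tR)\bigr).
\end{equation}
This stage completes the primes $\pi_l$ and $\pi'_l$. Let
$\lambda,\lambda'$ be the largest prime factors of $\pi_l-1$ and
$\pi'_l-1$; by symmetry, let $\lambda\ge\lambda'$. By normality,
$\log_2\lambda\ge\log_2\pi_l-2(\log_2\pi_l)^{2/3}$, and similarly for
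$\lambda'$. So both primes divide $z_l$ and exceed
$\exp\exp(\kappa_l-O(R))$.

Let $z^*=z_l/\lambda$ if $\lambda=\lambda'$, and
$z^*=z_l/(\lambda\lambda')$ otherwise. Normality gives
$\Omega(z^*)\le l\Delta_l+O(R)$. Since $\tau_l\le l^{\Omega}$, the
choice of $z^*$ and its two factorizations contributes at most
$$
l^{\,l\Delta_l+O(R)}\sum\frac{\tau_l(z^*)}{z^*}
\le\exp\bigl((l\log l+l)\Delta_l+O(tR)\bigr).
$$
The positions of the removed primes can be chosen in $O(l^2)$ ways. If
$\lambda=\lambda'$, then $\pi_l=A\lambda+1$ and
$\pi'_l=A'\lambda+1$, where $A,A'$ are now fixed, and $A\ne A'$
because $\pi_l\ne\pi_l'$. We apply the second bound in~\eqref{eq:s2}.
If $\lambda>\lambda'$, then $\pi'_l=A'\lambda'+1$ with $A'$ fixed, and
$\pi_l=A\lambda+1$ with $A$ determined by $\lambda'$. We apply the
first bound in~\eqref{eq:s2} to $\lambda$ and then to $\lambda'$.
Either way we gain a factor $\exp(-2\kappa_l+O(R))$, which
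proves~\eqref{eq:stage}.

Since $i_l\le t+1-l$, summation by parts gives
$$
\sum_{l\le j}\bigl((l\log l+l)\Delta_l-2\kappa_l\bigr)
\le-\kappa_1+\sum_{l=2}^ja_{l-1}\kappa_l\le-s_t+O(t^2R).
$$
Therefore $\sum1/z\le\exp(O(t^2b_m)-2E_t/3)$.

Let $c$ be the product of the cancelled factors $p_i-1$ with $i<L$.
By~\eqref{eq:box}, $\sum1/c\ll1$. If $t<L$, there are
$O(y/(cz\log x))$ choices of $p_L$, and~\eqref{eq:t} follows. If
$t=L$, we count directly at the stage $l=1$. Here $\pi_1=Az_1+1$ and
$\pi'_1=A'z_1+1$ with $A\ne A'$ fixed. Also $z_1\le y/(cz')$, where
$z'=z/z_1$, and $cz'=x^{o(1)}$ by normality. By~\eqref{eq:s1} the
number of $z_1$ is
$$
\ll\frac{yX^2e^{-\kappa_2}}{cz'\log^2x}
\ll\frac y{cz'\log x}\exp\bigl(\Delta_1-2\kappa_1+O(R)\bigr).
$$
The last factor agrees with~\eqref{eq:stage}, so~\eqref{eq:t} holds in
this case too.
\end{proof}

\begin{lemma}\label{lem:cong}
Let $q\le V$ and $q\le2\phi(q)$. The number of pairs of $m$-products
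whose values are at most $y$, coprime to $q$ and congruent modulo $q$
is
$$
\ll\exp(2b_m^2)\Bigl(\frac{yV}x+\frac1q\Bigl(\frac{yV}x\Bigr)^2\Bigr).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eq} we need only count pairs with distinct values
$ud(p-1)$ and $u'd'(p'-1)$, where $d=\prod_{m<i<L}(p_i-1)$ and
$p=p_L$. Fix everything except $p,p'$, and put
$$
g=(ud,u'd'),\qquad A=ud/g,\qquad A'=u'd'/g,\qquad H=y/(qg).
$$
Since $(g,q)=1$, the congruence gives
$$
Ap-A'p'=B_j:=jq+A-A',\qquad 0<|j|\le H.
$$
As $p,p'>x^{1/2}>AA'$, a solution requires $B_j\ne0$ and
$(B_j,AA')=1$. For given $j$, the primes $p,p'$ are linear forms, with
leading coefficients $A',A$, in a variable that runs over an interval
of length $yg/(udu'd')=x^{1+o(1)}$. By the sieve, the number of
triples $(j,p,p')$ is
$$
\ll\frac{yg}{udu'd'\log^2x}\,\Sigma,\qquad
\Sigma=\sum_j\prod_{\lambda\mid AA'B_j}\Bigl(1+\frac1\lambda\Bigr),
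$$
where $j$ runs over the values just described. Each product is $O(X)$,
so $\Sigma\ll XH$.

We claim that $\Sigma\ll H$ if $H\ge(\log x)^{1/4}$. The primes that
divide $q$ or exceed $(\log x)^{1/8}$ contribute $O(1)$ to each
product. Let $Q$ be the product of all other primes. Then
$$
\Sigma\ll\prod_{\lambda\mid(AA',Q)}\Bigl(1+\frac1\lambda\Bigr)
\sum_{\substack{f\mid Q\\(f,AA')=1}}\frac1f\,
\#\{|j|\le H:\ f\mid B_j,\ (B_j,AA')=1\}.
$$
For $f\le H^{1/2}$ the sieve bounds the cardinality by
$O\bigl(Hf^{-1}\prod_{\lambda\mid(AA',Q)}(1-1/\lambda)\bigr)$, so
these terms give $O(H)$. For larger $f$ the cardinality is
$O(H/f+1)$, and these terms give $O(X(H^{1/2}+X))=O(H)$. This proves
the claim.

The number of pairs with distinct values is therefore
\begin{equation}\label{eq:off}
\ll\frac{y^2}{q\log^2x}\Bigl(\sum\frac1{udu'd'}
+X\sum_{H<(\log x)^{1/4}}\frac1{udu'd'}\Bigr).
\end{equation}
By~\eqref{eq:mass} the first sum is $O(Z^2\log^2U_m)$. This finishes
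the proof if $X\le\exp(b_m^2)$.

Otherwise $U_m=(\log x)^{o(1)}$. Since
$x/q\ge x/V=(\log x)^{1-o(1)}$, every term of the second sum has
$(d,d')>(\log x)^{1/2}$. The Brun--Titchmarsh inequality gives
$\sum_{p\le x,\,f\mid p-1}1/(p-1)\ll X^2/f$. Distributing $f$ among
the factors of $d$, and using $\log X\ll L$, we get
$\sum_{f\mid d}1/d\le\exp(O(L^2))\tau_L(f)/f$. The second sum
in~\eqref{eq:off} is thus at most
$$
(\log x)^{o(1)}\sum_{f>(\log x)^{1/2}}\frac{\tau_L(f)^2}{f^2}
\le(\log x)^{-1/4+o(1)}\zeta(3/2)^{L^2}=(\log x)^{-1/4+o(1)},
$$
which is negligible.
\end{proof}

We can now replace the totients by a family in which the primes vary
independently.

\begin{lemma}\label{lem:model}
For each $\eta>0$ there is a $J$ such that, for large $x$, some set
$\mathcal F$ of $J$-products has the following properties.
\begin{enumerate}
\item[(a)] Whether a $J$-product lies in $\mathcal F$ depends only on
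$u$ and on the type of its head.
\item[(b)] The value $v$ of any element of $\mathcal F$ equals
$\phi(n)$ for some $n\ll_\eta v$.
\item[(c)] If $r(v)$ elements of $\mathcal F$ have value $v$, then
$\sum|r(v)-1|\le\eta V$, the sum being over the totients $v\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ large and $J=2M$. For each $w\le U_M$ and each $M$-head, form
the $J$-product
$$
\bigl(\phi(w)(p_{M+1}-1)\cdots(p_J-1),\ p_{J+1},\dots,p_L\bigr).
$$
Let $\mathcal F$ be the set of these, taken without multiplicity.
Then (a) is clear. As $w<p_{M+1}$, property (b) holds with
$n=wp_{M+1}\cdots p_L$. By Lemma~\ref{lem:str}, at most $\eta V/2$
totients up to $x$ have $r(v)=0$. Two distinct elements of
$\mathcal F$ with the same value come from $M$-products whose heads
differ at an index above $2M$. So
$\sum_{v\le x}r(v)(r(v)-1)\ll e^{-M}V$ by Lemma~\ref{lem:eq}, and (c)
follows.
\end{proof}

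\section{Proof of Theorem~\ref{thm:2}}

Assume~\eqref{eq:cond}; in particular $\phi(q)\sim q$. It is enough to
treat $y=x$ in~\eqref{eq:equi}. Indeed, for fixed $\varepsilon>0$ the
values $y\le\varepsilon x$ give $O(\varepsilon V)$, while for larger
$y$ the hypotheses hold with $y$ in place of $x$.

Fix $\eta>0$ and take $\mathcal F$ from Lemma~\ref{lem:model}. Write
the value of an element as $v=d(p_L-1)$, where now $d$ includes the
factor $u$. By~\eqref{eq:mass}, $\sum1/d\ll_\eta Z$.

We first discard the elements with $(v,q)>1$. For large $x$ the
bounded number $u$ is coprime to $q$. For a fixed type and a prime
$\lambda$, the Brun--Titchmarsh inequality gives
$$
\sum_{J<m<L}\ \sum_{\substack{p\in\mathcal P_{k_m}\\ \lambda\mid p-1}}
\frac1{p-1}\ll\frac{L+\log_23\lambda}{\lambda},
$$
the second term accounting for $p\le\lambda^2$. Summed over
$\lambda\mid q$, this is $O(L\beta(q))+o(1)=o(1)$, since $q$ has at
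most $\log x$ prime factors above $\log^2x$. Similarly,
\begin{equation}\label{eq:cop}
\#\{p\le y+1:\ (p-1,q)>1\}=o(y/\log x)\qquad(x^{9/10}\le y\le x).
\end{equation}
So we have discarded $o(V)$ elements with $v\le x$.

Next we separate the variables in the condition $v\le x$. Fix a small
$\theta>0$. For $J<m<L$ and $0.8\,b_m\le k\le1.2\,b_m$, divide the
normal primes $p\in\mathcal P_k$ with $(p-1,q)=1$ according to the
value of $\lceil\theta^{-1}k\log(p-1)\rceil$. We call the nonempty
parts the \emph{cells of level $m$}. There are $O_\theta(e^{2b_m})$ of
them. For a cell $I$ put
$$
P_I=\max_{p\in I}(p-1),\qquad S_I(\chi)=\sum_{p\in I}\chi(p-1).
$$
Let $d^*$ be obtained from $d$ by replacing each $p_m-1$ with the
number $P_I$ of its cell. Then $d\le d^*\le(1+O(\theta))d$. We keep
only the elements with $d^*(p_L-1)\le x$. By the prime number theorem
this loses $O_\eta(\theta V)$ elements with $v\le x$. Let $F(\chi)$ be
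the sum of $\chi(v)$ over the elements kept. We shall prove that
\begin{equation}\label{eq:goal}
\sum_{\chi\ne\chi_0}|F(\chi)|^2=o(V^2),
\end{equation}
where $\chi$ runs over the characters modulo $q$. By orthogonality and
Cauchy's inequality, the sum in~\eqref{eq:equi} is then at most
$(O(\eta)+O_\eta(\theta)+o(1))V$. Letting $\theta\to0$ and then
$\eta\to0$ gives~\eqref{eq:equi}.

\bigskip

Put $\alpha=\delta/9$ and $\alpha_m=\alpha(2-1/m)$. Say that $\chi$ is
\emph{small at level $m$} if $|S_I(\chi)|\le P_I^{1-\alpha_m}$ for
every cell $I$ of that level. Fix $m_0$, large in terms of $J$ and
$\theta$. For $m_0\le m<L$, let $\mathcal X_m$ consist of the
characters that are small at level $m$ but at no level in $[m_0,m)$.
Let $\mathcal W$ consist of the remaining nonprincipal characters. We
show that
\begin{equation}\label{eq:Xm}
\sum_{\chi\in\mathcal X_m}|F(\chi)|^2\ll e^{-m}V^2\qquad(m_0\le m<L).
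\end{equation}

By property (a), $F=\sum_IS_IG_I$, where $I$ runs over the cells of
level $m$. Here $G_I(\chi)$ is the sum of $\chi(v/(p_m-1))$ over the
kept elements in which $p_m$ is one fixed prime of $I$. Write $P=P_I$
and $\epsilon=\exp(-b_m/20)$. Since $\log P\gg\exp(0.8\,b_m)$, both
$U_{m-1}$ and $\exp(b_m^2)$ are at most $P^{\epsilon}$. Each number
$v/(p_m-1)$ is at most $x/P$, and is the value of an $m$-product with
first entry $u\prod_{J<i<m}(p_i-1)\le U_{m-1}$. Each $m$-product
arises at most $U_{m-1}$ times.

If $m=m_0$, then orthogonality and Lemma~\ref{lem:cong} with $y=x/P$
give
$$
\sum_{\chi\in\mathcal X_m}|S_IG_I|^2
\le P^{2-2\alpha}\sum_\chi|G_I|^2
\ll P^{-2\alpha+O(\epsilon)}V^2\Bigl(1+\frac{qP}V\Bigr)
\ll P^{-\alpha}V^2,
$$
because $P$ is bounded and $q=o(V)$.

Now let $m>m_0$. For each $\chi\in\mathcal X_m$ there is a cell $I'$
of level $m-1$ with $|S_{I'}(\chi)|>P_{I'}^{1-\alpha_{m-1}}$. Fix
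$I'$, and put
$$
\ell=\lceil\log P/\log P_{I'}\rceil,\qquad Y=P_{I'}^{\ell},
\qquad\text{so that}\quad P\le Y\le P^{1+\epsilon}.
$$
By normality,
\begin{equation}\label{eq:pow}
S_{I'}(\chi)^\ell=\sum_{n\le Y}c_n\chi(n),\qquad
0\le c_n\le\ell^{\,2\ell b_{m-1}},
\end{equation}
since $c_n\le\ell^{\Omega(n)}$ and $\Omega(n)\le2\ell b_{m-1}$ when
$c_n\ne0$. We have $\ell\ll\exp(-0.4\,b_m)\log P$ and
$\log\ell\ll b_m$, so $c_n\le P^\epsilon$. As $U_{m-1}Y\le U_m$, the
factor $n$ can be absorbed into the first entry of an $m$-product.
Lemma~\ref{lem:cong} with $y=xY/P$ now gives
$$
\sum_\chi|S_{I'}^{\ell}G_I|^2\ll P^{O(\epsilon)}V^2Y^2/P^2.
$$
Hence the sum of $|S_IG_I|^2$ over the characters of $\mathcal X_m$
that correspond to $I'$ is at most
$$
P^{2-2\alpha_m}Y^{2\alpha_{m-1}-2}\sum_\chi|S_{I'}^{\ell}G_I|^2
\ll P^{-2(\alpha_m-\alpha_{m-1})+O(\epsilon)}V^2
\ll P^{-\alpha/m^2}V^2.
$$
In both cases we have saved at least $\exp(b_m^2)$. Cauchy's
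inequality and the sums over $I,I'$ cost $O_\theta(e^{6b_m})$. This
proves~\eqref{eq:Xm}.

\bigskip

We turn to $\mathcal W$. Replace its members by the primitive
characters that induce them; this changes neither $F$ nor any $S_I$.
We claim that
\begin{equation}\label{eq:W}
\#\{\chi\in\mathcal W:\ \operatorname{cond}\chi\le R\}\le R^{\delta}
\qquad(\log x\le R\le2x).
\end{equation}
Let $m<L$ be the largest index with $U_m\le R$. Then
$b_m\ge(\log_2R)/2.6$, and $m\ge m_0$ for large $x$. There are
$R^{o(1)}$ cells $I$ of level $m$, and each satisfies
$(\log R)^{0.3}\ll\log P_I\le(\log R)^{12/13}$. With
$\ell=\lceil2\log R/\log P_I\rceil$, the polynomial $S_I^\ell$ has
length $Y=P_I^\ell=R^{2+o(1)}$. As in~\eqref{eq:pow}, its coefficients
are at most $R^{o(1)}$. By the large sieve, the sum of $|S_I|^{2\ell}$
over the primitive characters of conductor at most $R$ is at most
$Y^2R^{o(1)}$. Every $\chi\in\mathcal W$ has
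$|S_I(\chi)|^{2\ell}>Y^{2-4\alpha}$ for some $I$. So the left side
of~\eqref{eq:W} is at most $R^{8\alpha+o(1)}$, which proves the claim.

We have $F(\chi)=\sum\chi(d)T(x/d^*,\chi)$, where $T(y,\chi)$ is the
sum of $\chi(p-1)$ over the normal primes $x^{1/2}<p\le y+1$ with
$(p-1,q)=1$. We show that, uniformly for $x^{9/10}\le y\le x$,
\begin{equation}\label{eq:T}
\sum_{\chi\in\mathcal W}|T(y,\chi)|^2=o(y^2/\log^2x).
\end{equation}
By~\eqref{eq:W}, $|\mathcal W|\le x^{1/10}$. We may extend $T$ to all
primes $p\le y+1$. Indeed, the added primes up to $x^{1/2}$ are
trivially negligible. The other added primes number $o(y/\log x)$,
by~\eqref{eq:abn} and~\eqref{eq:cop}, and Lemma~\ref{lem:HM} applies
to them.

For conductors above $(\log x)^{13/\delta}$ we use~\eqref{eq:char}
and~\eqref{eq:W} in dyadic ranges, and obtain $O(y^2/\log^3x)$. For a
smaller conductor $f$ we use the Siegel--Walfisz theorem and the
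identity $\sum_{b\bmod f,\ (b,f)=1}\chi(b-1)=\mu(f)\chi(-1)$ for
primitive $\chi$. These conductors contribute
$$
\ll\frac{y^2}{\log^2x}\Bigl(\sum_{f\mid q,\ f>1}
\frac{\mu^2(f)}{\phi(f)}+o(1)\Bigr)
=\frac{y^2}{\log^2x}\Bigl(\frac q{\phi(q)}-1+o(1)\Bigr).
$$
This proves~\eqref{eq:T}. Minkowski's inequality and the bound
$\sum1/d\ll_\eta Z$ give $\sum_{\chi\in\mathcal W}|F(\chi)|^2=o(V^2)$.
Since $m_0$ can be arbitrarily large, this and~\eqref{eq:Xm}
prove~\eqref{eq:goal}. Thus~\eqref{eq:cond} is sufficient.

\bigskip

It remains to prove necessity. Suppose first that $q\ge cV$ along a
sequence of $x$, where $0<c<1$. Choose $y$ with
$V(y)=\lfloor cV/2\rfloor$. At least half of the classes contain no
totient up to $y$, so~\eqref{eq:equi} fails.

Suppose next that $q\le V$ and $L\beta(q)\ge c$ along a sequence. The
primes above $\log^2x$ contribute $O(1/\log x)$ to $\beta(q)$. Take a
minimal set $\mathcal Q$ of primes $\lambda\mid q$,
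$\lambda\le\log^2x$, with
$\sigma=\sum_{\lambda\in\mathcal Q}1/\lambda\ge c/(2L)$. Either
$\mathcal Q$ is a single prime or $\sigma\le c/L$, and in both cases
$\sigma\le1/2$.

Let $L/2<m<L$, so that $k_m\gg X^{1/2}$. Give each normal prime of
$\mathcal P_{k_m}$ the weight $1/(p-1)$. Those with $p-1$ divisible by
a member of $\mathcal Q$ carry a proportion at least $\sigma/2$ of the
weight. This follows from the first two terms of inclusion--exclusion,
because the errors from the Bombieri--Vinogradov theorem and
from~\eqref{eq:box} are $o(1/L)$. Each $d$ is completed to an element
of $\mathcal F$ with $v\le x$ by $(1+o(1))x/(d\log x)$ primes $p_L$.
By (a) and (c), the proportion of totients up to $x$ with no factor in
$\mathcal Q$ is therefore at most $e^{-L\sigma/5}+O(\eta)+o(1)$.
But~\eqref{eq:equi} would make this proportion at least
$1-\sigma-o(1)$. For $c/(2L)\le\sigma\le1/2$ and large $x$ we have
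$1-\sigma-e^{-L\sigma/5}\gg_c1$. So~\eqref{eq:equi} fails, as we see
by taking $\eta$ small. \qed

\section{Proof of Theorem~\ref{thm:1}}

We may assume that $h\le\log q$. Put $x_0=q\log q/Z(q)$. Since
$\phi(n)\le n$, at most $V(x_0/h)\ll q/h$ classes have
$N(q,a)<x_0/h$.

For the upper bound take $x=h^{1/2}x_0$. Then $V(x)\asymp h^{1/2}q$,
and~\eqref{eq:cond} holds. Fix $\eta>0$, take $\mathcal F$ from
Lemma~\ref{lem:model}, and let $\mathcal A$ be the set of classes that
contain no value $v\le x$ of an element of $\mathcal F$. By (c) these
classes contain at most $\eta V$ totients up to $x$. By
Theorem~\ref{thm:2} they contain $|\mathcal A|V/q+o(V)$ of them. Hence
$|\mathcal A|\le(\eta+o(1))q$. For every other class, (b) gives
$N(q,a)\ll_\eta x$, so that $N(q,a)\le hx_0$ for large $q$. As $\eta$
is arbitrary, the theorem follows. \qed

\section{Remark}

Our argument is a mean square argument, and it says nothing about a
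prescribed class. In particular it does not lower the exponent
in~\cite{G} for the worst class, and we do not know whether
$N(q,a)\ll q^{1+\varepsilon}$ for all $a$ when $q$ is prime.

\end{document}
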